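# Localization for the unitary almost Mathieu operator by the q-binomial theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** F. Yang proved that the supercritical unitary almost Mathieu operator $W$ has Anderson localization for every non-resonant phase when $\beta(\omega)<L$. We give a short, self-contained proof by a different method. The matrix entries of any bounded function of $W+W^*$ satisfy a difference equation that does not contain the spectral parameter. Iterating it $k$ times with the q-binomial theorem gains a factor $e^{-Lk}$ and costs two products of sines over intervals. The proof uses no Lyapunov exponents, determinants, Green's functions or multiscale expansions.

## 1. Introduction

### The theorem

Let $0\le\lambda_1<\lambda_2\le1$, $\lambda_j'=\sqrt{1-\lambda_j^2}$, $\omega\in\mathbb R\setminus\mathbb Q$ and $\theta\in\mathbb R$. Let $\varepsilon_n^\pm$ be the standard basis of $\ell^2(\mathbb Z)\otimes\mathbb C^2$. The unitary almost Mathieu operator is $W=SQ$, where
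$$S\varepsilon_n^\pm=\lambda_1\varepsilon_{n\pm1}^\pm\pm\lambda_1'\varepsilon_n^\mp,\qquad Q=\bigoplus_n\begin{pmatrix}\rho_n&-\alpha_n\\ \alpha_n&\bar\rho_n\end{pmatrix},$$
$$\alpha_n=\lambda_2\sin2\pi(\theta+n\omega),\qquad \rho_n=\lambda_2\cos2\pi(\theta+n\omega)+i\lambda_2'.$$
Let $q_j$ be the continued fraction denominators of $\omega$, and let $\|x\|=\operatorname{dist}(x,\mathbb Z)$. Put
$$L=\ln\frac{\lambda_2(1+\lambda_1')}{\lambda_1(1+\lambda_2')}\in(0,\infty],\qquad \beta=\limsup_{j\to\infty}\frac{\ln q_{j+1}}{q_j},\qquad \phi=2\theta-\tfrac12 .$$
The phase $\theta$ is *non-resonant* if
$$\ln\|\phi+\ell\omega\|=o(|\ell|)\qquad\text{as }|\ell|\to\infty. \tag{1}$$
This is the condition $\tilde\gamma(\omega,\theta)=0$ of [Y2], which is used there for both signs of $\ell$. It allows $\phi+\ell\omega\in\mathbb Z$ for one $\ell$, and our proof covers that case.

**Theorem 1.** *If $\beta<L$ and $\theta$ is non-resonant, then $W$ has pure point spectrum, and every eigenfunction $\psi=(\psi_m)_{m\in\mathbb Z}$, $\psi_m\in\mathbb C^2$, satisfies*
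$$\limsup_{|m|\to\infty}\frac{\ln|\psi_m|}{|m|}\le-(L-\beta).$$

This is the main theorem of Yang [Y2, Theorem 1.1], with the decay rate made explicit.

### Previous results

Cedzich, Fillman and Ong [CFO] introduced this family. They computed its Lyapunov exponent using Avila's global theory and proved localization for almost every $(\omega,\theta)$. Yang proved localization for non-resonant phases, first for Diophantine $\omega$ [Y1] and then for $\beta<L$ [Y2]. To my knowledge, [Y2] contains the only previous proof of the full statement.

For the self-adjoint almost Mathieu operator, the Diophantine case is due to Jitomirskaya [J]. After work of Avila and Jitomirskaya [AJ], the threshold $\beta<L$ was reached by Avila, You and Zhou [AYZ] for almost every phase, and by Jitomirskaya and Liu [JL] for an explicit set of phases. The proofs of such thresholds that I know use either reducibility and Aubry duality [AYZ, GYZ] or Green's function estimates [JL, H, HW, JLS].

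The proof in [Y2] is of the second kind. It uses the formula for the Lyapunov exponent, uniform cocycle bounds, two determinant lemmas from [Y1], and Lagrange interpolation on pairs of intervals. It then treats three regimes separately: weak Liouville scales, non-resonant sites at strong Liouville scales, and resonant sites at those scales.

### What is new

The contribution of this paper is the proof. One inequality, Proposition 4, replaces all the ingredients just listed. It comes from exact algebraic identities, holds for every irrational frequency, and does not involve the spectral parameter. The number $e^L$ enters simply as a coefficient in a difference equation.

The outside facts we use are the spectral theorem, Wiener's lemma, Weyl equidistribution, and the standard inequalities for consecutive continued fraction denominators $q<q'$:
$$\|q\omega\|\le 1/q',\qquad \|\ell\omega\|\ge 1/(2q')\quad\text{for }0<|\ell|<q'. \tag{2}$$

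The idea is easiest to see for the self-adjoint operator $\Delta+2\lambda\cos2\pi(\theta+n\omega)$. Let $B$ commute with it, and write $B_{mn}=f(s,d)$ with $s=m+n$ and $d=m-n$. With $T_s,T_d$ the unit shifts, the commutation relation reads
$$\lambda f=D_sD_df,\qquad D_s=\frac{1}{2\sin\pi(2\theta+s\omega)}(T_s-T_s^{-1}),\qquad D_d=\frac{1}{2\sin\pi d\omega}(T_d-T_d^{-1}).$$
Hence $f=\lambda^{-k}D_s^kD_d^kf$. The coefficients of $D_s^k$ and $D_d^k$ are q-binomial coefficients, which are subexponential, divided by products of consecutive sines. For a suitable $k$ comparable to $|d|$, these products cost only $e^{\beta k+o(k)}$. We now carry this out for $W$.

The algebraic tools have known sources. The operator $A_0$ below is the Askey–Wilson divided difference, and Lemma 2(c) is Cooper's formula [C]. The relations in Lemma 2(a) are those of the degenerate Sklyanin algebra [GZ]. The splitting $Y+Z$ in Lemma 3 was suggested by the equitable presentation of $U_q(\mathfrak{sl}_2)$ [ITW]. Inequality (17) is a weak form of a product estimate in [AJ]. We prove everything we need.

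## 2. q-binomial identities

Put $\zeta=e^{i\pi\omega}$ and $[x]=x-x^{-1}$. Define
$$\binom kj_\zeta=\prod_{l=1}^j\frac{[\zeta^{k+1-l}]}{[\zeta^l]}\quad(0\le j\le k),\qquad \Gamma_k=\max_{0\le l\le k}\sum_j\left|\binom lj_\zeta\right|,$$
with $\binom kj_\zeta=0$ for other $j$. We will see in Lemma 5 that $\Gamma_k=e^{o(k)}$.

The identities $[\zeta^{k+1}]=\zeta^{\mp j}[\zeta^{k+1-j}]+\zeta^{\pm(k+1-j)}[\zeta^j]$ give the two Pascal rules
$$\binom{k+1}j_\zeta=\zeta^{\mp j}\binom kj_\zeta+\zeta^{\pm(k+1-j)}\binom k{j-1}_\zeta. \tag{3}$$
By induction they give the two usual forms of the q-binomial theorem:
$$(X+X')^k=\sum_j\zeta^{j(k-j)}\binom kj_\zeta (X')^jX^{k-j}\qquad\text{if }XX'=\zeta^2X'X, \tag{4}$$
$$\prod_{l=0}^{k-1}(X+\zeta^{-2l}x)=\sum_j\zeta^{-j(k-1)}\binom kj_\zeta x^jX^{k-j}\qquad\text{for }x\in\mathbb C. \tag{5}$$

Let $z_s=z_0\zeta^s$ with $|z_0|=1$. On functions of $s\in\mathbb Z$, let $z$ denote multiplication by $z_s$, and let $Tg(s)=g(s+1)$. Define
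$$A_a=[z]^{-1}\left(z^aT-z^{-a}T^{-1}\right),\qquad a\in\{0,\pm1\}.$$
These operators are local. An identity of order $k$ between them is asserted at each $s$ for which $[z]$ has no zero in $[s-k,s+k]$. Directly from the definition,
$$A_{\pm1}=zA_0\pm T^{\mp1}. \tag{6}$$

**Lemma 2.**

(a) $A_0A_{\pm1}=\zeta^{\pm1}A_{\pm1}A_0$ and $A_{\mp1}A_{\pm1}=\zeta^{\pm1}A_0^2-1$.

(b) $\displaystyle A_{\pm1}^k=\sum_j\zeta^{\pm j(j-1)/2}\binom kj_\zeta z^j(\pm T^{\mp1})^{k-j}A_0^j$.

(c) $\displaystyle A_0^kg(s)=\sum_j(-1)^{k-j}\binom kj_\zeta\frac{[z_{s-k+2j}]\,g(s-k+2j)}{\prod_{\ell=s-k+j}^{s+j}[z_\ell]}$.

*Proof.* (a) Up to a multiplication operator, $\zeta^{-b}(A_aA_b-ab)$ equals
$$\frac{z^{a+b}}{[z][\zeta z]}T^2+\frac{z^{-a-b}}{[z][z/\zeta]}T^{-2}.$$
It also annihilates constants, because $A_a1=a$, and this determines the multiplication operator. So $\zeta^{-b}(A_aA_b-ab)$ depends only on $a+b$, which is the assertion.

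(b) By (6) and (a),
$$A_{\pm1}^{k+1}=\zeta^{\pm k}zA_{\pm1}^kA_0\pm T^{\mp1}A_{\pm1}^k.$$
Since $T^{\mp1}z^j=\zeta^{\mp j}z^jT^{\mp1}$, the induction step is (3).

(c) The case $k=0$ is trivial. Insert the formula for $k$ into $A_0^{k+1}g(s)=\big(A_0^kg(s+1)-A_0^kg(s-1)\big)/[z_s]$. After clearing denominators, the coefficient of $g(s-k-1+2j)$ is correct provided that
$$\binom k{j-1}_\zeta[z_s\zeta^{j-k-1}]+\binom kj_\zeta[z_s\zeta^j]=\binom{k+1}j_\zeta[z_s].$$
The coefficients of $z_s$ and $z_s^{-1}$ in this identity are the two rules (3). ∎

## 3. An equation without the spectral parameter

If $\lambda_1=0$, then $W$ is a direct sum of $2\times2$ unitary matrices with determinant $1$ and traces $-2\alpha_n$. Each trace occurs at most twice. So $W$ has pure point spectrum and all eigenfunctions are finitely supported.

From now on assume $\lambda_1>0$. Put
$$t=\frac{\lambda_2}{1+\lambda_2'}\in(0,1],\qquad r=e^L=\frac{t(1+\lambda_1')}{\lambda_1}>1,\qquad\text{so that}\qquad \frac{2t\lambda_1'}{\lambda_1}=r-\frac{t^2}r. \tag{7}$$

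Let $\Sigma$ exchange $\varepsilon_n^+$ and $\varepsilon_n^-$. Then $W=UV$ with $U=S\Sigma$ and $V=\Sigma Q$. This is the usual CMV factorization. The operator $U$ acts on each pair $(\varepsilon_n^-,\varepsilon_{n+1}^+)$, and $V$ on each pair $(\varepsilon_n^+,\varepsilon_n^-)$, by the respective matrices
$$U_0=\begin{pmatrix}\lambda_1'&\lambda_1\\ \lambda_1&-\lambda_1'\end{pmatrix},\qquad V_n=\begin{pmatrix}\alpha_n&\bar\rho_n\\ \rho_n&-\alpha_n\end{pmatrix}.$$
Both $U$ and $V$ are self-adjoint involutions. Hence both commute with $H=W+W^*=UV+VU$.

For an operator $B$, let $B_{mn}$ be its $2\times2$ block with entries $B_{mn}^{\sigma\tau}=\langle\varepsilon_m^\sigma,B\varepsilon_n^\tau\rangle$. Let $|B_{mn}|$ be the largest modulus of these entries. For $c\ge0$ define
$$\mathcal B_c=\{B\text{ bounded}:\ BU=UB,\ BV=VB,\ |B_{mn}|\le e^{-c|m-n|}\text{ for all }m,n\}.$$
Every Borel function of $H$ bounded by $1$ belongs to $\mathcal B_0$. Only $c=0$ is needed for localization. The case $c>0$ serves to obtain the rate $L-\beta$.

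**A change of gauge.** Choose $g_n$ recursively so that $|g_n|=1$ and $\bar\rho_ng_n=\rho_ng_{n-1}$. Let $G$ multiply both $\varepsilon_n^-$ and $\varepsilon_{n+1}^+$ by $g_n$. Then $UG=GU$ and $VG=GV^{\mathsf T}$. For $B\in\mathcal B_c$, the operator $F=BG$ therefore satisfies
$$UF=FU,\qquad VF=FV^{\mathsf T},\qquad |F_{mn}|=|B_{mn}|.$$
Write $F(s,d)=F_{mn}$ when $(s,d)=(m+n,m-n)$, and put $F(s,d)=0$ when $s+d$ is odd.

**The relation $UF=FU$.** It says that every matrix
$$\begin{pmatrix}F^{--}(s-1,d)&F^{-+}(s,d-1)\\ F^{+-}(s,d+1)&F^{++}(s+1,d)\end{pmatrix}$$
commutes with $U_0$. Such a matrix is a linear combination of $I$ and $U_0$. Its two off-diagonal entries therefore have a common value $h(s,d)$, and
$$F^{--}(s-1,d)-F^{++}(s+1,d)=\frac{2\lambda_1'}{\lambda_1}h(s,d),\qquad |h(s,d)|\le e^{-c|d|}. \tag{8}$$

**The relation $VF=FV^{\mathsf T}$.** At $(s,d)=(m+n,m-n)$, the diagonal entries of $V_mF_{mn}=F_{mn}V_n^{\mathsf T}$ give
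$$\begin{aligned}(\alpha_m-\alpha_n)F^{++}(s,d)&=\bar\rho_nh(s,d-1)-\bar\rho_mh(s,d+1),\\ (\alpha_m-\alpha_n)F^{--}(s,d)&=\rho_mh(s,d-1)-\rho_nh(s,d+1).\end{aligned} \tag{9}$$

Substituting (9) into (8) gives a scalar equation for $h$. To state it, put
$$z=z_s=e^{i\pi(\phi+s\omega)},\qquad w=w_d=e^{i\pi d\omega},\qquad f(s,d)=\frac{h(s,d)}{i^s[z_s]}.$$
In a tensor product, the first factor acts on $s$ and is built from $z$. The second acts on $d$ and is built from $w$. Define
$$K_a=\zeta^aA_a\otimes A_a,\qquad Y=K_0-tK_1,\qquad Z=t(K_{-1}-tK_0).$$

**Lemma 3.** *At each $(s,d)$ with $[z_{s-1}][z_s][z_{s+1}][w_d]\ne0$,*
$$(Y+Z)f=(r-t^2/r)f. \tag{10}$$
*Moreover,*
$$K_0K_1=\zeta^2K_1K_0,\qquad K_{-1}K_0=\zeta^2K_0K_{-1},\qquad ZY-\zeta^2YZ=(\zeta^2-1)t^2. \tag{11}$$

*Proof.* Let $u_m=e^{i\pi(\phi+2m\omega)}$ and $\chi(u)=1-tu+tu^{-1}-t^2$. Since $2t\lambda_2'=\lambda_2(1-t^2)$,
$$\alpha_m=\frac{\lambda_2}2(u_m+u_m^{-1}),\qquad \bar\rho_m=-\frac{i\lambda_2}{2t}\chi(u_m),\qquad \rho_m=\frac{i\lambda_2}{2t}\chi(u_m^{-1}).$$
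At $(s,d)=(m+n,m-n)$ we have $u_m=zw$ and $u_n=z/w$, so $\alpha_m-\alpha_n=\frac{\lambda_2}2[z][w]$. Thus (9) becomes
$$F^{\pm\pm}(s,d)=\frac{i^{s\pm1}}{t[w]}\Big(\chi(z^{\pm1}w)f(s,d+1)-\chi(z^{\pm1}w^{-1})f(s,d-1)\Big). \tag{12}$$
This also holds when $s+d$ is odd, since both sides then vanish. Insert (12) into (8), using $(z_{s\pm1})^{\pm1}=\zeta z_s^{\pm1}$. The result is
$$\frac{2t\lambda_1'}{\lambda_1}f(s,d)=\frac1{[z][w]}\sum_{\sigma,\tau=\pm1}\sigma\tau\,\chi(\zeta z^\sigma w^\tau)f(s+\sigma,d+\tau).$$
On the right, the monomial $u^a$ of $\chi$ contributes $K_af$. Together with (7), this proves (10).

The first two relations in (11) follow from Lemma 2(a). That lemma also gives
$$K_{\mp1}K_{\pm1}=(\zeta^{\pm1}A_0^2-1)\otimes(\zeta^{\pm1}A_0^2-1),$$
and hence $K_{-1}K_1-\zeta^2K_1K_{-1}=(\zeta^2-1)(K_0^2-1)$. Therefore
$$ZY-\zeta^2YZ=-t^2(K_{-1}K_1-\zeta^2K_1K_{-1})+t^2(\zeta^2-1)K_0^2=(\zeta^2-1)t^2.\qquad∎$$

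## 4. The main inequality

For an interval $J\subset\mathbb Z$, write
$$\Pi_x(J)=\prod_{\ell\in J}|2\sin\pi(x+\ell\omega)|.$$

**Proposition 4.** *Let $B\in\mathcal B_c$, $k\ge1$ and $(s_0,d_0)=(m+n,m-n)$. Suppose that $[z_s][w_d]\ne0$ on the box $\mathcal R_k=[s_0-k,s_0+k]\times[d_0-k,d_0+k]$. Then*
$$|B_{mn}|\le\frac{10r}{t}\,\Gamma_k^{10}\,e^{-Lk-c(|d_0|-k)}\max_{J,J'}\frac1{\Pi_\phi(J)\,\Pi_0(J')},$$
*where $J\subset[s_0-k,s_0+k]$ and $J'\subset[d_0-k,d_0+k]$ range over intervals of at most $k+1$ integers.*

*Proof.* The function $f$ is defined on $\mathcal R_k$, and (10) holds on $\mathcal R_{k-1}$. Each application of a $K_a$ shrinks the box by one, so an identity of order $l$ below holds on $\mathcal R_{k-l}$.

**Step 1: iterate the equation.** Put
$$Y_j=Y+\zeta^{-2j}t^2/r,\qquad Z_j=r-\zeta^{-2j}Z,\qquad f_0=f,\qquad f_{j+1}=Y_jf_j.$$
Equation (10) says that $Y_0f_0=Z_0f_0$. By (11),
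$$Y_{j+1}Z_j-Z_{j+1}Y_j=\zeta^{-2j-2}\big(ZY-\zeta^2YZ-(\zeta^2-1)t^2\big)=0.$$
If $Y_jf_j=Z_jf_j$, it follows that
$$Y_{j+1}f_{j+1}=Y_{j+1}Z_jf_j=Z_{j+1}Y_jf_j=Z_{j+1}f_{j+1}.$$
By induction, $f_{j+1}=Z_jf_j$ for all $j<k$. Equivalently, $rf_j=f_{j+1}+\zeta^{-2j}Zf_j$. Iterating this relation and using (3) with the upper signs gives
$$r^lf=\sum_{j=0}^l\zeta^{-j(l-j)}\binom lj_\zeta Z^{l-j}f_j\qquad(0\le l\le k). \tag{13}$$

**Step 2: reduce to powers of $A_0$.** For $0\le p\le k$ and a function $g$ on $\mathcal R_p$, define
$$\|g\|_p=\max\Big\{\big|(T^aA_0^b\otimes T^{a'}A_0^{b'})g(s_0,d_0)\big|:\ b,b'\ge0,\ |a|+b\le p,\ |a'|+b'\le p\Big\}.$$
These seminorms increase with $p$. Write $\Gamma=\Gamma_k$, and let $p+l\le k$.

Clearly $\|K_0^lg\|_p\le\|g\|_{p+l}$. By Lemma 2(a) and (b),
$$T^aA_0^bA_{\pm1}^l=\zeta^{\pm bl}\,T^aA_{\pm1}^lA_0^b=\sum_j\eta_j\binom lj_\zeta T^{a\mp(l-j)}A_0^{b+j},$$
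where the $\eta_j$ are functions of modulus one. Applying this in both variables gives $\|K_{\pm1}^lg\|_p\le\Gamma^2\|g\|_{p+l}$.

By (11), we may expand $Y^l$ and $Z^l$ using (4). We may also expand $f_l=Y_{l-1}\cdots Y_0f$ in powers of $Y$ using (5). Since $t\le1$ and $t^2/r\le1$, each expansion costs at most one more factor $\Gamma$:
$$\|Y^lg\|_p,\ \|Z^lg\|_p\le\Gamma^3\|g\|_{p+l},\qquad \|f_l\|_p\le\Gamma^4\|f\|_{p+l}.$$
Now (13) with $l=k-1$ yields
$$r^{k-1}\|f\|_1\le\Gamma^8\|f\|_k. \tag{14}$$

**Step 3: estimate the two sides.** Apply Lemma 2(c) in both variables. On $\mathcal R_k$, the numerators in that formula satisfy $|[z][w]f|\le2|h|\le2e^{-c(|d_0|-k)}$. The denominators have modulus $\Pi_\phi(J)\Pi_0(J')$, with $J,J'$ as in the statement. Hence
$$\|f\|_k\le2\Gamma^2e^{-c(|d_0|-k)}\max_{J,J'}\frac1{\Pi_\phi(J)\Pi_0(J')}. \tag{15}$$

The off-diagonal entries of $F_{mn}$ are $h(s_0,d_0\pm1)$, which have modulus at most $2\|f\|_1$. For the diagonal entries, (12) says that
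$$F^{\pm\pm}=\frac{i^{s\pm1}}t\big((1-t^2)A_0-tz^{\pm1}A_1+tz^{\mp1}A_{-1}\big)f,$$
with the $A_a$ acting on $d$. By (6), we conclude that $|B_{mn}|=|F_{mn}|\le\frac5t\|f\|_1$. Combining this with (14) and (15) proves the proposition. ∎

## 5. Products of sines

Assume (1) and $\beta<\infty$. Fix an integer $R_0\ge1$ such that $\phi+\ell\omega\notin\mathbb Z$ for $|\ell|\ge R_0$.

**Lemma 5.** *Let $N\to\infty$, and let $q\le N<q'$ be consecutive denominators of $\omega$. Then $\Gamma_N=e^{o(N)}$. Moreover, uniformly over intervals $J\subset\{\ell:R_0\le|\ell|\le N\}$:*

(a) $\ln\Pi_0(J)\ge-\beta q\lceil|J|/q\rceil-o(N)$;

(b) $\ln\Pi_0(J)\ge-o(N)$ *if* $J\subset(-q,q)$;

(c) $\ln\Pi_\phi(J)\ge-o(N)$.

*Proof.* Let $v(y)=\ln|2\sin\pi y|$, so that $\int_0^1v=0$. For $0<\delta<1$, the function $v_\delta=\max(v,\ln\delta)$ is continuous. Its integral $I_\delta$ decreases to $0$ as $\delta\downarrow0$. For fixed $\delta$, equidistribution gives
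$$\sum_{\ell\in J}v_\delta(x+\ell\omega)=|J|I_\delta+o(M), \tag{16}$$
uniformly in $x$ and in all intervals $J$ with $|J|\le M$.

Since $v\le v_\delta$ and $\delta$ is arbitrary, $\sup_x\Pi_x([0,k-1])\le e^{o(k)}$. This supremum is the maximum modulus on $|x|=1$ of the polynomial (5) with $X=1$. Cauchy's estimate for its coefficients gives $\Gamma_N=e^{o(N)}$.

For the lower bounds we use two elementary facts.

- If points of $\mathbb R/\mathbb Z$ are $\eta$-separated and have distances $y_0\le y_1\le\cdots$ from $0$, then $y_j\ge j\eta/2$.
- For $a>0$, we have $\sum_{j\ge1}\ln^+(a/j)\le\int_0^a\ln(a/y)\,dy=a$.

First suppose $|J|\le q$. By (2), the points $x+\ell\omega$ with $\ell\in J$ are $1/(2q)$-separated, so $y_j\ge j/(4q)$. Also $v_\delta(y)-v(y)\le\ln^+\frac{\delta}{4\|y\|}$. Replacing $v_\delta$ by $v$ in (16) therefore lowers the sum by at most
$$\ln(1/y_0)+\sum_{j\ge1}\ln^+(\delta q/j)\le\ln(1/y_0)+\delta q.$$
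Since $\delta$ is arbitrary, $\Pi_x(J)\ge y_0e^{-o(q)}$.

Now cut an interval $J$ as in the statement into $\nu=\lceil|J|/q\rceil$ intervals of at most $q$ integers. We have $\nu q\le2N$, and $q\to\infty$ with $N$. So there is a set $E\subset J$ of $\nu$ points such that
$$\Pi_x(J)\ge e^{-o(N)}\prod_{\ell\in E}\|x+\ell\omega\|. \tag{17}$$

For $x=0$, each factor in (17) is at least $1/(2q')\ge e^{-\beta q-o(q)}$. This proves (a). If $J\subset(-q,q)$, then $\nu=1$ and the single factor is at least $1/(2q)$. This proves (b).

For $x=\phi$, let $y_0\le\dots\le y_{\nu-1}$ be the factors in (17). Put
$$\kappa=N/q,\qquad \mu=\min_{q\le\ell<2q}\|\phi+\ell\omega\|.$$
By (1), $y_0\ge e^{-o(N)}$ and $\mu\ge e^{-o(q)}$. Since $|J|<q'$, the points are $1/(2q')$-separated, so $y_j\ge j/(4q')$.

Each $\ell\in J$ can be moved into $[q,2q)$ in at most $3\kappa$ steps of length $q$. Each step changes $\|\phi+\ell\omega\|$ by at most $1/q'$. Hence, for $1\le j\le\nu-1<\kappa$,
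$$\mu\le y_j+\frac{3\kappa}{q'}\le\frac{13\kappa}{j}\,y_j.$$
By the second elementary fact, $\prod_{j=1}^{\nu-1}y_j\ge(\mu/13)^\kappa e^{-\kappa}\ge e^{-o(N)}$. This proves (c). ∎

## 6. Proof of Theorem 1

Assume the hypotheses of Theorem 1, with $\lambda_1>0$.

**Proposition 6.** *Fix $0\le c<L-\beta$ and $n\in\mathbb Z$. As $|m|\to\infty$, uniformly in $B\in\mathcal B_c$,*
$$|B_{mn}|\le\exp\Big(-\tfrac12(L-\beta+c)|m|+o(|m|)\Big).$$

*Proof.* Put
$$D=|m-n|,\qquad R=R_0+2|n|,\qquad \Lambda=L-c>\beta,\qquad b=\ln|B_{mn}|+cD\le0.$$
Let $q\le2D<q'$ be consecutive denominators. We claim that for every integer $1\le M\le D$,
$$b\le-\Lambda M+\beta q\lceil M/q\rceil+o(D), \tag{18}$$
and that the term containing $\beta$ can be omitted if $D+M\le q$.

If $M\le R$, this follows from $b\le0$. Otherwise take $k=M-R$ in Proposition 4. Both intervals defining $\mathcal R_k$ lie in $\{R_0\le|\ell|\le2D\}$, so its hypothesis holds. The intervals $J,J'$ have at most $M$ points, and $J'\subset(-q,q)$ if $D+M\le q$. Lemma 5 with $N=2D$ now proves the claim.

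If $D\ge q$, use (18) with $M=q\lfloor D/q\rfloor\ge D/2$. If $D<q$, add the bounds for $M=D$ and $M=q-D$ to get
$$2b\le-(\Lambda-\beta)q+o(D).$$
In either case $b\le-\frac12(\Lambda-\beta)D+o(D)$, which is the assertion. ∎

**Pure point spectrum.** Let $P_{\rm cont}$ be the projection onto the continuous subspace of $H$. Then $B_\tau=e^{i\tau H}P_{\rm cont}$ belongs to $\mathcal B_0$ for every real $\tau$. For each basis vector $\xi$,
$$\|P_{\rm cont}\xi\|^2=\sum_{m,\pm}|\langle\varepsilon_m^\pm,B_\tau\xi\rangle|^2.$$
By Proposition 6, the terms are dominated by a summable sequence independent of $\tau$. Each term is the squared modulus of the Fourier transform of a finite measure without atoms. By Wiener's lemma, its average over $0\le\tau\le\tau_0$ tends to $0$ as $\tau_0\to\infty$. Dominated convergence gives $P_{\rm cont}\xi=0$. Thus $H$ has pure point spectrum.

An eigenspace $\mathcal E=\ker(H-x)$ reduces $W$, and $W^2-xW+1=0$ on it. Since $W$ is unitary, $\mathcal E$ is the sum of at most two eigenspaces of $W$. So $W$ has pure point spectrum. Every eigenfunction of $W$ lies in some such $\mathcal E$.

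**Exponential decay.** We first note that $\mathcal E$ is finite-dimensional. The equation $W\psi=\eta\psi$ is equivalent to $(V-\eta U)\psi=0$. In the ordering $\dots,\varepsilon_n^+,\varepsilon_n^-,\varepsilon_{n+1}^+,\dots$, this is a three-term recurrence with off-diagonal coefficients $\rho_n$, $\bar\rho_n$ and $-\eta\lambda_1$. At most one $\rho_n$ vanishes. A solution is therefore determined by $\psi_{n_0}\in\mathbb C^2$, where $n_0$ is that index if it exists and is arbitrary otherwise.

Let $P$ be the orthogonal projection onto $\mathcal E$. Suppose that every vector in $\mathcal E$ is $O(e^{-c|m|})$ for some $0\le c<L-\beta$. This is trivially true for $c=0$. Expanding $P$ in an orthonormal basis of $\mathcal E$ gives
$$|P_{mn}|\le Ce^{-c(|m|+|n|)},$$
so $P/C\in\mathcal B_c$. Finitely many columns of $P$ span $\mathcal E$. By Proposition 6, every vector in $\mathcal E$ is therefore $O(e^{-c'|m|})$ for all $c'<\frac12(L-\beta+c)$.

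The first application, with $c=0$, proves Anderson localization. Repeating the argument gives every rate below $L-\beta$. This proves Theorem 1. ∎

## References

[AJ] A. Avila, S. Jitomirskaya, *The Ten Martini Problem*, Ann. of Math. 170 (2009).

[AYZ] A. Avila, J. You, Q. Zhou, *Sharp phase transitions for the almost Mathieu operator*, Duke Math. J. 166 (2017).

[CFO] C. Cedzich, J. Fillman, D. C. Ong, *Almost everything about the unitary almost Mathieu operator*, Comm. Math. Phys. 403 (2023); arXiv:2112.03216.

[C] S. Cooper, *The Askey–Wilson operator and the ${}_6\phi_5$ summation formula*, South East Asian J. Math. Math. Sci. 1 (2002).

[GYZ] L. Ge, J. You, X. Zhao, *The arithmetic version of the frequency transition conjecture: new proof and generalization*, Peking Math. J. 5 (2022).

[GZ] A. Gorsky, A. Zabrodin, *Degenerations of Sklyanin algebra and Askey–Wilson polynomials*, J. Phys. A 26 (1993).

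[H] R. Han, *Sharp localization on the first supercritical stratum for Liouville frequencies*, arXiv:2405.07810.

[HW] J. He, X. Wang, *The sharp spectral transition for almost Mathieu operators via alternating resonances*, arXiv:2608.26590.

[ITW] T. Ito, P. Terwilliger, C.-W. Weng, *The quantum algebra $U_q(\mathfrak{sl}_2)$ and its equitable presentation*, J. Algebra 298 (2006).

[J] S. Jitomirskaya, *Metal-insulator transition for the almost Mathieu operator*, Ann. of Math. 150 (1999).

[JL] S. Jitomirskaya, W. Liu, *Universal hierarchical structure of quasiperiodic eigenfunctions*, Ann. of Math. 187 (2018).

[JLS] S. Jitomirskaya, N. Levi, T. Stoiber, *(Sharp arithmetic) localization beyond transversality*, arXiv:2610.17139.

[Y1] F. Yang, *Anderson localization for the unitary almost Mathieu operator*, Nonlinearity (2025).

[Y2] F. Yang, *Arithmetic spectral transition for the unitary almost Mathieu operator*, arXiv:2512.24616.
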